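# Real-Complex Transition of Interacting Non-Hermitian Chains in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex many-body spectrum of disordered hard-core bosons with asymmetric hopping is determined at weak coupling, with the thermodynamic limit taken first at half filling. We prove that, outside a set of couplings of vanishing relative measure, the eigenenergies approach an explicit Gaussian distribution and the largest imaginary part per site approaches an explicit value. In this limit, macroscopic imaginary parts appear exactly when the asymmetry $g$ exceeds the smallest inverse localization length. Moreover, for an interaction of any fixed strength, the corresponding boundary at strong disorder is $h\simeq Je^{g+1}$. No assumption on level statistics is made. Exact reality of the spectrum below the threshold remains open.

***Introduction.***—The imaginary parts of eigenenergies decide whether a non-Hermitian system amplifies some states at the expense of others. For one particle on a disordered ring with asymmetric hopping, they appear once the asymmetry overcomes Anderson localization [1]. Goldsheid and Khoruzhenko proved this and obtained the limiting spectrum [2]. For interacting particles at half filling, Hamazaki, Kawabata, and Ueda found a real-complex transition by diagonalizing up to 16 sites, and conjectured that it coincides with many-body localization (MBL) [3].

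The fate of this transition in large systems is unsettled. It has been related to localization lengths and avalanches [4,5] and mapped numerically [6], whereas a study of the steady-state current found no sign of it [7]. Recent proofs of MBL concern Hermitian chains and require either limited level attraction or heavy-tailed weak links [8,9]. We know of no published theorem that locates the transition, or determines the complex spectrum, of the interacting disordered ring at finite density.

Even weak interactions pose a difficulty. An interaction of fixed strength is extensive and exponentially larger than the level spacing. Meanwhile, the spectrum is extremely fragile: deleting a single bond of the ring makes every eigenenergy real. A small norm per site therefore gives no control by itself.

In this Letter, we overcome this difficulty by treating the coupling constant as a complex variable. We first prove a general stability bound whose constants do not depend on the system size. We then apply it to the model of Ref. [3] and obtain the spectrum in closed form, both at weak interaction and at strong disorder. Table I summarizes the results, and the Supplemental Material contains the proofs.

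| | $g\le g_c$ | $g>g_c$ |
|---|---|---|
| Spectrum on the scale $\sqrt L$ | Gaussian on the real axis | two-dimensional Gaussian |
| Largest imaginary part per site | $0$ | $\delta>0$ |
| Fraction of macroscopically complex eigenenergies | $0$ | $1$ |

TABLE I. Behavior for $L\to\infty$ followed by $U\to0$ outside the exceptional couplings. See Eqs. (4) and (5) for $g_c$ and $\delta$.

***Weak interactions preserve complex eigenenergies.***—Consider $M=L/2$ fermions in $L\ge4$ modes. Let $D=\binom LM$ and $\langle\hat O\rangle=\mathrm{Tr}\,\hat O/D$, and define the seminorm

$$\|\hat O\|_*^2=\frac1L\big\langle(\hat O-\langle\hat O\rangle)^\dagger(\hat O-\langle\hat O\rangle)\big\rangle .$$

For an $L\times L$ matrix $K$, write $\hat K=\sum_{ij}K_{ij}\hat c_i^\dagger\hat c_j$. We study $\hat H(\lambda)=\hat K+\hat V(\lambda)$, where $\hat V(\lambda)$ is polynomial in $\lambda$ and is a combination of terms $\hat c^\dagger\hat c$ and $\hat c^\dagger\hat c^\dagger\hat c\hat c$. We call $\hat V$ *admissible* with constant $A$ if, for $|\lambda|\le1$, we have $\|\hat V\|_*\le A|\lambda|$ and the absolute values of its coefficients sum to at most $A|\lambda|L$. Locality is not required.

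The eigenenergies $E_\alpha$ are characterized by

$$\mu_\lambda=\frac1D\sum_\alpha\delta_{(E_\alpha-\langle\hat H\rangle)/\sqrt L},\qquad d_\lambda=\frac1L\max_\alpha\mathrm{Im}\,E_\alpha .$$

We compare distributions by the Wasserstein distance $W_2$, the least root-mean-square displacement that transports one to the other. The only input about $K$ is the cost of regularizing its determinant, familiar from Girko's Hermitization [10]:

$$\omega(K,\eta)=\frac1L\int_{|z|\le5}d^2z\,\ln\frac{\det[(z-K)^\dagger(z-K)+\eta^2]}{|\det(z-K)|^2}.\tag{1}$$

**Proposition.** Let $\|K\|\le1$ and let $\hat V$ be admissible. Take $n=2^k\ge2$, $0<\eta<1$, and $0<r\le1/4$ such that $\xi=4Ar\,3^n\le1$. Put

$$\epsilon_0=\min\{9,\ \omega(K,\eta)+18\,n^{-1}\ln(3/\eta)\}.$$

Then there is a continuous superharmonic function $\Psi$ on $|\lambda|\le4r$, with $\Psi(0)=7\sqrt{\epsilon_0+8\xi}$, such that

$$W_2(\mu_\lambda,\mu_0)+|d_\lambda-d_0|\le\Psi(\lambda),\qquad d_\lambda\le d_0+\Psi(0).\tag{2}$$

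The mechanism has two parts. A similarity transformation with an $L$-independent condition number makes $K$ nearly normal, which prevents the many-body spectrum from expanding. The variance of that spectrum is subharmonic in $\lambda$, which prevents it from collapsing except on a small set of couplings. This use of subharmonicity follows ideas of Herman [11] and Vesentini [12].

Exceptional couplings are unavoidable in this generality. The operator $-\lambda\sqrt L\,\hat K_{\rm bond}$, with $\hat K_{\rm bond}$ the hopping on one bond, is admissible and opens the ring at $\lambda=L^{-1/2}$.

***Model.***—We take the half-filled ring of hard-core bosons studied in Ref. [3],

$$\hat H=\sum_{i=1}^L\Big[-J\big(e^{-g}\hat b_{i+1}^\dagger\hat b_i+e^{g}\hat b_i^\dagger\hat b_{i+1}\big)+U\hat n_i\hat n_{i+1}+h_i\hat n_i\Big].\tag{3}$$

Here $J,g,h>0$, and the $h_i$ are independent and uniform on $[-h,h]$. An overline denotes the disorder average. The order parameters of Ref. [3] are the averaged fraction $f_{\rm Im}$ of nonreal eigenenergies and $\Delta_{\rm Im}=\overline{\max_\alpha|\mathrm{Im}\,E_\alpha|}$. Time-reversal symmetry gives $\Delta_{\rm Im}=L\,\overline{d_U}$.

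Let $N$ be the density-of-states measure of the Hermitian single-particle chain ($g=0$). Its Lyapunov exponent and the minimum thereof are [13]

$$\gamma(z)=\int\ln|z-x|\,dN(x)-\ln J,\qquad g_c=\min_{x\in\mathbb R}\gamma(x)>0.\tag{4}$$

With $[y]_+=\max(y,0)$, define

$$\sigma_I^2=\frac1{4\pi}\int_{\mathbb C}[g-\gamma(z)]_+\,d^2z,\qquad \delta=\frac1{2\pi}\int_{\mathbb R}[g-\gamma(x)]_+\,dx,\tag{5}$$

and $\sigma_R^2=J^2/2+h^2/12+\sigma_I^2$. Since $\gamma$ is continuous and increases with $|\mathrm{Im}\,z|$, both $\sigma_I$ and $\delta$ are positive exactly when $g>g_c$. Let $\mathcal N$ be the centered Gaussian whose real and imaginary parts are independent with variances $\sigma_R^2$ and $\sigma_I^2$.

***Real-complex transition.***—We measure the deviation from these values by

$$\mathcal E_L(U)=\overline{W_2(\mu_U,\mathcal N)}+\overline{|d_U-\delta|}.$$

**Theorem 1.** For all $J,g,h>0$, there are $C,r_0>0$ with the following property. Let $0<r<r_0$ and $\varepsilon(r)=C[\ln(1/r)]^{-1/7}$. For every even $L\ge L_0(r)$ and every $s>0$,

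$$\big|\{U\in[-r,r]:\ \mathcal E_L(U)>s\,\varepsilon(r)\}\big|\le32\,r\,2^{-s/2},\tag{6}$$

where $|\cdot|$ is the Lebesgue measure. In addition, $\Delta_{\rm Im}/L\le\delta+\varepsilon(r)$ for every $U\in[-r,r]$.

The range of $U$ does not shrink with $L$. Integrating Eq. (6) over $s$ shows that the mean of $\mathcal E_L$ over this range is at most $11\varepsilon(r)$.

For $g>g_c$, we have $1-f_{\rm Im}\le2(\mathcal E_L/\sigma_I)^{2/3}$, and hence

$$\lim_{r\to0}\liminf_{L\to\infty}\frac1{2r}\int_{-r}^rf_{\rm Im}\,dU=1.\tag{7}$$

The couplings at which $f_{\rm Im}\to0$ as $L\to\infty$ have density zero at $U=0$. The complex phase thus exists at fixed nonzero interaction for every $g>g_c$, and its largest imaginary part is extensive.

For $g\le g_c$, we have $\Delta_{\rm Im}/L\le\varepsilon(r)$ with no exceptional couplings. To compare the two sides, count only eigenenergies with $|\mathrm{Im}\,E_\alpha|>a\sqrt L$. Average their fraction over disorder and $U\in[-r,r]$, and take $L\to\infty$ (upper or lower limit), $r\to0$, and $a\to0$ in this order. The result is $0$ for $g\le g_c$ and $1$ for $g>g_c$. At $U=0$, the relation between single-particle and many-body complex eigenenergies was discussed in Ref. [4].

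The theorem also determines the steady-state current considered in Ref. [7]. Taking the expectation value of $\hat H-\hat H^\dagger$ shows that a normalized right eigenstate carries a mean bond current of magnitude $|\mathrm{Im}\,E_\alpha|/(L\sinh g)$. For the most amplified state, this current approaches $\delta/\sinh g$.

***Strong disorder.***—The Proposition also covers an interaction of arbitrary fixed strength, including the values $J=1$ and $U=2$ of Ref. [3].

**Theorem 2.** Fix $J>0$, $U\in\mathbb R$, and $\tau>0$, and set $Je^g=\tau h$. Theorem 1 then holds for $\hat H/h$, with $1/h\in(0,r]$ in place of $U\in[-r,r]$. In Eq. (5), $g-\gamma(z)$ is replaced by

$$\ln\tau-\frac12\int_{-1}^1\ln|z-x|\,dx,$$

and $\sigma_R^2=1/12+\sigma_I^2$.

On the real axis, the last term has its minimum at the origin and behaves as $-1+z^2/2+O(z^4)$. The threshold is therefore $\tau=1/e$, and

$$h_c\simeq Je^{g+1},\qquad\delta\simeq\frac{2\sqrt2}{3\pi}\Big(\ln\frac{h_c}h\Big)^{3/2}\quad\text{as }\tau\downarrow1/e.\tag{8}$$

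The leading asymptotics of this boundary is independent of $U$.

***Conclusion and Outlook.***—We have proved that the onset of macroscopic imaginary parts survives interactions at finite density, and have located it at weak coupling and at strong disorder. In both regimes, the many-body spectrum is given by a single-particle Lyapunov exponent.

Three limitations remain. First, below the threshold we prove that imaginary parts are small, not that they vanish. Exact reality and its conjectured coincidence with MBL [3] stay open. Second, we do not know whether the model (3) has any exceptional couplings. Third, the rate $\varepsilon(r)$ is logarithmic, so our bounds make no quantitative prediction for the parameters simulated in Ref. [3]. The Proposition itself involves neither dimension nor symmetry, and applies to any lattice model for which Eq. (1) can be controlled.

---

# Supplemental Material

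We write $s_1(X)\ge s_2(X)\ge\cdots$ for singular values and $|X|=(X^\dagger X)^{1/2}$. The standard matrix inequalities used below can be found in Ref. [14].

## I. Similarity transformation of the single-particle Hamiltonian

**Lemma 1.** Let $K$, $n$, $\eta$, and $\epsilon_0$ be as in the Proposition. There is an invertible $S$ with $\kappa=\|S\|\|S^{-1}\|\le3^{n/2}$ such that

$$SKS^{-1}=\Lambda+R,\qquad\mathrm{tr}\,R^\dagger R\le\epsilon_0L,$$

where $\Lambda$ is diagonal and $R$ is strictly upper triangular.

Step 1 below is a quantitative matrix counterpart of a theorem of Haagerup and Schultz on high powers [15]. Step 2 is Bochi's midpoint construction [16], written with Yamazaki's inequality [17].

*Proof.* Put $B=K+2$, so that $\|B\|\le3$ and $\|B^{-1}\|\le1$. Let $\beta_j$ be its eigenvalues and $\chi_j=s_j(B^n)^{1/n}$. Both $|\beta_j|$ and $\chi_j$ lie in $[1,3]$.

*Step 1: singular values of $B^n$.* Let $w=\rho e^{i\theta}$ with $0<\rho\le3$. Let $\mathcal D$ be the $(n+1)\times(n+1)$ block matrix with $B$ on the diagonal and $-w$ on the cyclic superdiagonal. By Fourier transformation, it is unitarily equivalent to $\bigoplus_{m=0}^n(B-w_m)$, where $w_m=we^{2\pi im/(n+1)}$.

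Write its first $n$ block rows as $\mathcal R=(\mathcal C\ \ \mathcal T)$, with $\mathcal C$ the first block column. The matrix $\mathcal T$ is block triangular with diagonal $-w$. The blocks of $Y=\mathcal T^{-1}\mathcal C$ are $-(B/w)^m$ for $m=1,\dots,n$. Hence

$$\det\mathcal R\mathcal R^\dagger=\rho^{2nL}\det(1+Y^\dagger Y)\ge\prod_j\max(\rho,\chi_j)^{2n}.$$

On the other hand, $\mathcal R\mathcal R^\dagger$ is a principal submatrix of $\mathcal D\mathcal D^\dagger$ with $L$ fewer rows. Cauchy interlacing gives

$$\det\mathcal R\mathcal R^\dagger\le\eta^{-2L}\prod_{m=0}^n\det(|B-w_m|^2+\eta^2).$$

Take logarithms and average over $\theta$. The average of $\ln|\beta_j-w|$ is $\ln\max(\rho,|\beta_j|)$, so

$$\frac1L\sum_j\ln\frac{\max(\rho,\chi_j)}{\max(\rho,|\beta_j|)}\le\frac{\ln(3/\eta)}n+q(\rho).$$

Here $q(\rho)\ge0$ is $1/L$ times the average of the integrand of Eq. (1) over the circle $|z+2|=\rho$.

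Multiply by $4\rho$ and integrate over $[0,3]$. We have $\int_0^y4\rho\ln(y/\rho)\,d\rho=y^2$ and $\int_0^34\rho\,q\,d\rho\le\omega$. Therefore

$$\frac1L\sum_j(\chi_j^2-|\beta_j|^2)\le\omega+\frac{18\ln(3/\eta)}n.\tag{S1}$$

*Step 2: construction of $S$.* Set $B_0=B$. For $j=1,\dots,k$, take the polar decomposition $T=B_{j-1}^{\,n/2^j}=Q|T|$ and define

$$B_j=|T|^{1/2}B_{j-1}|T|^{-1/2}.$$

Then $B_j^{\,n/2^j}=|T|^{1/2}Q|T|^{1/2}$. The function $|T|^\zeta Q|T|^\zeta$ has norm $1$ for $\mathrm{Re}\,\zeta=0$ and norm $\|T^2\|$ for $\mathrm{Re}\,\zeta=1$. The three-lines theorem yields

$$\|B_j^{\,n/2^j}\|\le\|B_{j-1}^{\,n/2^{j-1}}\|^{1/2}.$$

The same argument applies to every exterior power. After $k$ steps, $\prod_{i\le m}s_i(B_k)\le\prod_{i\le m}\chi_i$ for all $m$. This weak log-majorization implies

$$\mathrm{tr}\,B_k^\dagger B_k\le\sum_j\chi_j^2\le9L.\tag{S2}$$

To bound the condition number, note that $X=B_{j-1}^{\pm1}$ commutes with $T$. Thus $|T|X|T|^{-1}=Q^\dagger XQ$, and the three-lines theorem gives $\|B_j^{\pm1}\|\le\|B_{j-1}^{\pm1}\|$. The $j$th transformation therefore has condition number at most $3^{n/2^{j+1}}$. Their product has condition number at most $3^{n/2}$.

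Finally, compose this product with a unitary that makes $B_k$ upper triangular. The off-diagonal part $R$ obeys $\mathrm{tr}\,R^\dagger R=\mathrm{tr}\,B_k^\dagger B_k-\sum_j|\beta_j|^2$. Equations (S1) and (S2) complete the proof. ∎

## II. Perturbation theory for the many-body spectrum

### A. Proof of the Proposition

For a one-body operator, counting Fock states gives

$$\|\hat X\|_*^2=\frac1{4(L-1)}\,\mathrm{tr}\Big|X-\frac{\mathrm{tr}X}L\Big|^2.\tag{S3}$$

Let $\Gamma(S)$ be the $M$th exterior power of $S$ from Lemma 1. Conjugating $\hat H(\lambda)$ by $\Gamma(S)$ gives

$$\hat H'=\hat\Lambda+\hat R+\hat V',\qquad\hat V'=\Gamma(S)\hat V\Gamma(S)^{-1}.$$

The operator $\hat\Lambda$ is diagonal in the Fock basis, and its entries are the eigenenergies at $\lambda=0$. The operator $\hat R$ has zero diagonal. By Eq. (S3) and a singular-value decomposition of $R$,

$$\|\hat R\|_*\le\sqrt{\epsilon_0},\qquad\|\hat R\|\le\mathrm{tr}|R|\le L\sqrt{\epsilon_0}.\tag{S4}$$

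We next show that, for $|\lambda|\le4r$,

$$\|\hat V'\|_*\le\xi,\qquad\|\hat V'\|\le\xi L.\tag{S5}$$

Write $S=Q_1\Sigma Q_2$ with $Q_{1,2}$ unitary and $\Sigma$ positive diagonal. Conjugation by $\Gamma(Q_{1,2})$ preserves both $\|\cdot\|_*$ and the property of being at most two-body. A two-body operator only connects Fock states that differ by at most two particles. Conjugation by $\Gamma(\Sigma)$ thus multiplies each of its matrix elements by at most $\kappa^2\le3^n$. Applying this to $\hat V-\langle\hat V\rangle$ proves the first bound.

For the second bound, a conjugated creation operator has norm at most $\|S\|$, and a conjugated annihilation operator has norm at most $\|S^{-1}\|$. Each monomial thus acquires norm at most $\kappa^2$.

Now define

$$v(\lambda)=\frac1{DL}\sum_\alpha|E_\alpha-\langle\hat H\rangle|^2,\qquad\epsilon_1=\epsilon_0+8\xi.$$

We have $v(0)=\|\hat\Lambda\|_*^2\le1$, and $\hat\Lambda$ is orthogonal to $\hat R$. Since $\epsilon_0\le9$ and $\xi\le1$,

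$$\|\hat H'\|_*^2\le\big(\sqrt{v(0)+\epsilon_0}+\xi\big)^2\le v(0)+\epsilon_1.$$

Take a Schur decomposition $\hat H'=\hat H_{\rm n}+\hat H_{\rm t}$. Here $\hat H_{\rm n}$ is normal with eigenvalues $E_\alpha$, and $\hat H_{\rm t}$ is strictly triangular in its eigenbasis. Then

$$\|\hat H_{\rm t}\|_*^2=\|\hat H'\|_*^2-v(\lambda)\le F(\lambda):=v(0)+\epsilon_1-v(\lambda).$$

In particular, $F\ge0$. Both $\hat H_{\rm n}$ and $\hat\Lambda$ are normal, so the Hoffman–Wielandt inequality gives

$$W_2(\mu_\lambda,\mu_0)\le\|\hat H_{\rm n}-\hat\Lambda\|_*\le\sqrt F+\sqrt{\epsilon_0}+\xi\le\sqrt F+2\sqrt{\epsilon_1}.$$

Every eigenvalue of $\hat H'$ lies in its numerical range. Equations (S4) and (S5) therefore imply

$$G(\lambda):=d_0+2\sqrt{\epsilon_1}-d_\lambda\ge0,\qquad|d_\lambda-d_0|\le G+2\sqrt{\epsilon_1}.$$

The $E_\alpha(\lambda)$ are locally holomorphic outside finitely many branch points. Away from those points, $v$ is a sum of squared moduli of holomorphic functions, and $d_\lambda$ is a maximum of harmonic functions. Both are continuous everywhere, so both are subharmonic everywhere [18].

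It follows that $F$ and $G$ are superharmonic, and so is $\sqrt F$ by concavity. Since $F(0)=\epsilon_1$ and $G(0)=2\sqrt{\epsilon_1}$, the function

$$\Psi=\sqrt F+G+4\sqrt{\epsilon_1}$$

has all the stated properties. ∎

### B. Measure of the exceptional couplings

The following is a standard Cartan-type estimate. We include its proof to fix the constants.

**Lemma 2.** If $\Psi>0$ is continuous and superharmonic on $|\lambda|<4r$, then for every $s>0$,

$$\big|\{x\in[-r,r]:\Psi(x)>s\Psi(0)\}\big|\le32\,r\,2^{-s/2}.$$

*Proof.* The claim is trivial for $s\le8$, so let $s>8$. Rescale so that $4r=1$. The Riesz decomposition [18] reads

$$\Psi(x)=\psi(x)+\int\ln\Big|\frac{1-xw^*}{x-w}\Big|\,dm(w),$$

with $\psi\ge0$ harmonic and $m\ge0$.

The term $\psi$ and the contribution of $|w|\ge1/2$ are nonnegative and harmonic on $|x|<1/2$. By Harnack's inequality, their sum is at most $3\Psi(0)$ on $|x|\le1/4$.

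The remaining mass $m_0$ satisfies $m_0\ln2\le\Psi(0)$. If $m_0=0$, we are done. Otherwise its contribution is at most

$$p(x)=\int_{|w|<1/2}\ln\frac2{|x-w|}\,dm(w).$$

Jensen's inequality gives

$$\int_{-1/4}^{1/4}e^{p(x)/2m_0}\,dx\le\sup_w\int_{-1/4}^{1/4}\sqrt{\frac2{|x-w|}}\,dx\le2\sqrt2.$$

By Markov's inequality, $p>(s-3)\Psi(0)$ holds on a set of measure at most $8\cdot2^{-s/2}$. Undoing the rescaling proves the claim. ∎

## III. Regularized determinant of the disordered ring

Let $K_{ii}=h_i$, $K_{i,i+1}=-t$, and $K_{i+1,i}=-t'$, with $t>0$ and $0\le t'\le t$. The two entries that close the ring may carry a common extra sign. We choose the energy unit so that $h+t+t'\le1$. Constants $C$ may depend on $h,t,t'$.

Let $N$ be the density-of-states measure of the Hermitian chain with hopping $\sqrt{tt'}$. It is the almost sure limit of the eigenvalue distributions and has a bounded density [13]. Consequently,

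$$\Phi(z)=\int\ln|z-x|\,dN(x),\qquad u(z)=\max\{\Phi(z),\ln t\}$$

are continuous. For an interval $I$, let $P_I(z)$ be the characteristic polynomial of the open Hermitian chain on $I$, with $P_\emptyset=1$. It equals the determinant of the open-chain block of $z-K$ on $I$.

### A. Unregularized determinant

We recall the argument of Ref. [2]. Expanding the determinant gives

$$\det(z-K)=P_{[1,L]}-tt'P_{[2,L-1]}\pm(t^L+t'^L).$$

The first two terms form the characteristic polynomial of a Hermitian ring with flux $\pi/2$. For nonreal $z$, they almost surely grow at the rate $\Phi(z)$. Hence

$$\frac1L\ln|\det(z-K)|\to u(z)\tag{S6}$$

whenever $z$ is nonreal and $\Phi(z)\ne\ln t$.

The excluded set has zero area, because $\Phi$ increases strictly with $|\mathrm{Im}\,z|$. The left-hand side of Eq. (S6) is bounded in $L^2$ on every disk, uniformly in $L$ and the disorder. The convergence therefore holds in $L^1_{\rm loc}$, both almost surely and in the mean.

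### B. Regularized determinant

**Lemma 3.** For every integer $\ell\ge2$ and $\eta=(t/12)^\ell$,

$$\limsup_{L\to\infty}\overline{\omega(K,\eta)}\le C\sqrt{\frac{\ln\ell}\ell}.$$

*Proof.* Fix a nonreal $z$ with $|z|\le5$. All constants below are uniform in $z$.

*Step 1: mean of $\ln|P_I|$.* Put $a_m=\overline{\ln|P_{[1,m]}|}$, so that $a_m/m\to\Phi(z)$. The polynomial $P_{[1,m+m'+1]}$ is affine in $h_{m+1}$, with slope $-P_{[1,m]}P_{[m+2,m+m'+1]}$. Moreover, $\overline{\ln|h_i-\beta|}\ge\ln(h/e)$ for every $\beta\in\mathbb C$. Hence

$$a_{m+m'+1}\ge a_m+a_{m'}+\ln(h/e).$$

The sequence $a_{m-1}+\ln(h/e)$ is thus superadditive, and Fekete's lemma gives

$$a_m\le m\Phi(z)+C.\tag{S7}$$

*Step 2: fluctuations of $\ln|P_I|$.* Fix all fields except $h_i$, with $i\in I$. The deviation of $\ln|P_I|$ from its conditional mean has the form

$$Y_i=\ln|h_i-\beta|-\overline{\ln|h_i-\beta|},$$

where $\beta$ is held fixed in the average. Treating $|\beta|\le2h$ and $|\beta|>2h$ separately shows that $Y_i\le1+\ln3$ and that its second moment is bounded uniformly in $\beta$. The conditional mean of $e^{\vartheta Y_i}$ is therefore at most $e^{C\vartheta^2}$ for $0\le\vartheta\le1$.

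Reveal the fields one at a time. The martingale increments are conditional averages of the $Y_i$, so they obey the same bound by Jensen's inequality. Thus

$$\overline{\exp[\vartheta(\ln|P_I|-a_{|I|})]}\le e^{C\vartheta^2|I|}.$$

Summing over the $O(\ell^2)$ subintervals of $[1,\ell]$, including the empty one, and choosing $\vartheta=\sqrt{(\ln\ell)/\ell}$ gives

$$\overline{\max_{I\subset[1,\ell]}(\ln|P_I|-a_{|I|})}\le C\sqrt{\ell\ln\ell}.\tag{S8}$$

*Step 3: one block.* Take $\ell$ consecutive columns of $z-K$, labeled $1,\dots,\ell$, with $L\ge\ell+2$. Their nonzero entries lie in rows $0,\dots,\ell+1$ and form a matrix $X$ with $\|X\|\le6$.

The first $\ell$ rows form a triangular matrix with diagonal entries $\pm t$. The smallest singular value of $X$ is therefore at least $(t/6)^\ell$. By the choice of $\eta$,

$$\det(X^\dagger X+\eta^2)\le(1+4^{-\ell})^\ell\det X^\dagger X\le2\det X^\dagger X.$$

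By the Cauchy–Binet formula, $\det X^\dagger X$ is the sum of the squared moduli of the minors obtained by deleting two rows $i<j$. The rows above $i$ and those below $j$ form triangular blocks. The minor thus has modulus

$$t^{\,i}\,t'^{\,\ell+1-j}\,|P_I|\le t^{\,\ell-|I|}|P_I|,\qquad I=[i+1,j-1].$$

Equations (S7) and (S8) now give

$$\overline{\ln\det(X^\dagger X+\eta^2)}\le2\ell\,u(z)+C\sqrt{\ell\ln\ell}.$$

*Step 4: the whole ring.* Divide the columns into blocks of length $\ell$ and one shorter remainder. Fischer's inequality bounds the determinant of a positive definite matrix by the product of the determinants of its diagonal blocks. Hence

$$\frac1L\overline{\ln\det(|z-K|^2+\eta^2)}\le2u(z)+C\sqrt{\frac{\ln\ell}\ell}+\frac{C\ell}L.$$

Integrating over $|z|\le5$ and subtracting twice Eq. (S6) proves the lemma. ∎

## IV. Noninteracting many-body spectrum

Applying the Laplacian to Eq. (S6) shows that the eigenvalue distribution of $K$ converges almost surely to $\nu=\nabla^2u/2\pi$. The difference $u-\Phi=[\ln t-\Phi]_+$ is continuous and compactly supported. For smooth $\phi$, we thus have

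$$\int\phi\,d\nu=\int\phi\,dN+\frac1{2\pi}\int[\ln t-\Phi]_+\,\nabla^2\phi\,d^2z.\tag{S9}$$

Write $z=x+iy$, and define $\sigma_I$ and $\delta$ by Eq. (5) with $\ln t-\Phi$ in place of $g-\gamma$. Equation (S9) shows that $x$, $y$, and $xy$ have zero mean under $\nu$. It also gives

$$\int y^2d\nu=4\sigma_I^2,\qquad\int x^2d\nu=2tt'+\frac{h^2}3+4\sigma_I^2,\qquad\int[y]_+d\nu=\delta.$$

For the last identity, take $\phi=(y+\sqrt{y^2+a^2})/2$ and let $a\to0$. We set $\sigma_R^2=\frac14\int x^2d\nu$.

A uniformly chosen eigenenergy of $\hat K$ is the sum of $L/2$ eigenvalues of $K$ sampled without replacement. Hájek's central limit theorem [19] states that such a sum is asymptotically normal for bounded real data whose empirical variance has a positive limit. The variance of the sum is asymptotically $L/4$ times that limit.

We apply this theorem to every real linear combination of $x$ and $y$, using Chebyshev's inequality when the limiting variance vanishes. It follows that $\mu_0$ converges weakly to $\mathcal N$. The second moments converge as well, so the convergence holds in $W_2$.

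Since $K$ is real, it has $p\le L/2$ eigenvalues in the upper half-plane and $L-2p$ real eigenvalues. The imaginary part is maximized by filling those $p$ modes and $L/2-p$ real ones. Hence $d_0\to\int[y]_+d\nu=\delta$. By bounded convergence,

$$\overline{W_2(\mu_0,\mathcal N)}+\overline{|d_0-\delta|}\to0.\tag{S10}$$

## V. Proofs of the theorems

### A. Weak interaction

The Jordan–Wigner transformation maps Eq. (3) to $\hat K+U\sum_i\hat n_i\hat n_{i+1}$. Here $t=Je^g$, $t'=Je^{-g}$, and the closing bond has the sign $(-1)^{M-1}$. Thus $\ln t-\Phi=g-\gamma$. The change of energy unit made in Sec. III only affects constants.

At fixed particle number, the variables $n_in_{i+1}$ on disjoint bonds have nonpositive covariance. Each bond overlaps three bonds, counting itself, and each such covariance is at most $1/4$. Hence $\|\sum_i\hat n_i\hat n_{i+1}\|_*\le1$, and the interaction is admissible with $\lambda=U$.

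Given a small $r$, let $n$ be the largest power of two with $3^n\le r^{-1/2}$. Then $n\ge\ln(1/r)/(4\ln3)$ and $\xi\le4A\sqrt r\le1$. Choose $\ell=\lceil n^{2/3}\rceil$ and $\eta=(t/12)^\ell$. Lemma 3 gives

$$\limsup_{L\to\infty}\overline{\epsilon_0}\le C\Big(\sqrt{\frac{\ln\ell}\ell}+\frac\ell n\Big)\le Cn^{-1/3}\sqrt{\ln n}.$$

By concavity of the square root,

$$\limsup_{L\to\infty}\overline{\Psi(0)}\le Cn^{-1/6}(\ln n)^{1/4}\le C[\ln(1/r)]^{-1/7}.$$

The average $\overline\Psi$ is again positive, continuous, and superharmonic. Add to it the left-hand side of Eq. (S10), which does not depend on $U$. By Eq. (2) and the triangle inequality, the resulting function dominates $\mathcal E_L(U)$. Its value at the origin is at most $\varepsilon(r)$ for large $L$.

Lemma 2 now proves Eq. (6). The second inequality in Eq. (2), together with Eq. (S10), gives the upper bound on $\Delta_{\rm Im}$. This proves Theorem 1. ∎

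### B. Fraction of complex eigenenergies

Let $\sigma_I>0$, and suppose that a fraction $p$ of the eigenenergies is real. Since $\langle\hat H\rangle$ is real, $\mu_U$ has mass $p$ on the real axis. The Gaussian $\mathcal N$ has mass at most $p/2$ in the strip $|y|<p\sigma_I/2$. Any transport must therefore move a mass $p/2$ by at least $p\sigma_I/2$, so

$$W_2(\mu_U,\mathcal N)^2\ge p^3\sigma_I^2/8.$$

Averaging over disorder with Jensen's inequality gives $1-f_{\rm Im}\le2(\mathcal E_L/\sigma_I)^{2/3}$. Equation (7) follows by averaging over $U$.

If $f_{\rm Im}\to0$ at a fixed $U$, then $\mathcal E_L(U)>\sigma_I/8$ for all large $L$. By Eq. (6) and Fatou's lemma, such couplings in $[-r,r]$ have measure at most $32\,r\,2^{-\sigma_I/(16\varepsilon(r))}=o(r)$.

The statement about eigenenergies with $|\mathrm{Im}\,E_\alpha|>a\sqrt L$ follows because convergence in $W_2$ implies weak convergence.

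### C. Strong disorder

Put $\lambda=1/h$ and $Je^g=\tau h$. Then $\hat H/h=\hat K+\hat V(\lambda)$, where $K$ has fields uniform on $[-1,1]$, $t=\tau$, and $t'=0$. Up to the sign of the closing bond,

$$\hat V(\lambda)=\lambda U\sum_i\hat n_i\hat n_{i+1}-\lambda^2\frac{J^2}\tau\sum_i\hat c_{i+1}^\dagger\hat c_i.$$

By Eq. (S3) and Sec. V A, this perturbation is admissible with $A=|U|+J^2/\tau$. The measure $N$ is uniform on $[-1,1]$, so $\Phi(z)=\frac12\int_{-1}^1\ln|z-x|\,dx$. Sections III and IV include the case $t'=0$, and the argument of Sec. V A applies unchanged. This proves Theorem 2. ∎

Equation (8) follows by inserting $\Phi(x)=-1+x^2/2+O(x^4)$ into the formula for $\delta$.
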